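# Scattering for NLS with a potential on the line: all short-range powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the defocusing equation $i\partial_tu+\Delta u-Vu=|u|^\alpha u$ on the line, for the repulsive potentials that Lafontaine treated when $\alpha>4$, and we lower the power to $\alpha>2$. Every $H^1$ solution converges strongly to a free wave outside a set of frequencies of arbitrarily small $s$-dimensional Hausdorff content, for any $s>\max(0,4/\alpha-1)$. Full $H^1$ scattering follows for a dense $G_\delta$ set of data.

## 1. Introduction

This paper concerns the equation
$$i\partial_tu+\Delta u-Vu=|u|^\alpha u,\qquad u(0)=\varphi\in H^1(\mathbb R),\tag{1.1}$$
under the standing assumptions
$$\alpha>2,\qquad \langle x\rangle V,\ \langle x\rangle V'\in L^1,\qquad V\ge0,\qquad xV'\le0 .$$
The case $V=0$ is included. The problem is globally well posed in $H^1$, and it preserves $\Sigma=\{\varphi\in H^1:x\varphi\in L^2\}$, the mass, and the energy $E=\int|u_x|^2+V|u|^2+\frac2{\alpha+2}|u|^{\alpha+2}$; see [Ca]. We say that $u$ *scatters* in a space if $e^{-it\Delta}u(t)$ converges in that space as $t\to+\infty$. Negative times are symmetric.

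For $\alpha>4$, all solutions scatter in $H^1$. This is due to Nakanishi [Na] for $V=0$ and to Lafontaine [La] for the above potentials. Point interactions, variable coefficients and general localized potentials are studied in the same range in [BV], [DZ] and [SS]. For $V=0$, Dodson [Do] reached $\alpha=4$.

Below $\alpha=4$, the published large data results known to us need more than finite energy. For $V=0$, Tsutsumi and Yajima [TY] proved $L^2$ scattering for data in $\Sigma$, and Burq, Georgiev, Tzvetkov and Visciglia [BGTV] upgraded it to $H^1$. Other results assume fractional weights [SW], random data [BT, SW], or an a priori weighted bound [KMMV].

Our main result holds for every finite energy solution. Set
$$d_\alpha=\max(0,\,4/\alpha-1)<1 .$$

**Theorem 1.** *For every $\varphi\in H^1$ there is $u_+\in H^1$ with the following property. For all $s>d_\alpha$ and $\eta>0$ there are intervals $J_1,J_2,\dots$ with $\sum|J_i|^s\le\eta$ such that*
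$$\int_{\mathbb R\setminus\bigcup J_i}\big|e^{it\xi^2}\hat u(t,\xi)-\hat u_+(\xi)\big|^2d\xi\longrightarrow0\qquad(t\to+\infty).$$
*In particular, $e^{it\xi^2}\hat u(t)\to\hat u_+$ in measure, and strongly in $L^p$ for $1\le p<2$.*

Concentration in frequency is therefore the only possible obstruction to $L^2$ scattering.

**Corollary 1.** *Suppose that for some $s\in(d_\alpha,1]$ and some sequence $t_n\to\infty$ we have $\int_J|\hat u(t_n)|^2\le C|J|^s$ for all $n$ and all intervals $J$. Then $u$ scatters in $L^2$.*

**Theorem 2.** *The data whose solution scatters in $H^1$ form a dense $G_\delta$ subset of $H^1$, which contains $\Sigma$.*

A wave of mass $\mathfrak m$, with frequencies in an interval of length $v$, has effective coupling constant $\mathfrak m^{\alpha/2}v^{\alpha/2-2}$. This is small when $\mathfrak m\ll v^{4/\alpha-1}$. We show that in a weakly coupled interval the equation splits into equations of the same type on subintervals. We discard the subintervals that are too heavy, and repeat. The resulting exceptional set is analogous to the one in the partial regularity theorem of [CKN].

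The basic estimate is the interaction Morawetz inequality of [PV] and [CGT]. Localizing it in frequency by means of corrected densities and fluxes is an idea of Ifrim and Tataru [IT], who treat small solutions of cubic equations. Our nonlinearity is not multilinear, and we obtain the corrections by comparing the solution locally with a plane wave. They are the first terms of the entropies of isentropic gas dynamics [LPT]. Section 6 adapts arguments of [TY] and [BGTV], and a propagation estimate in the style of Graf [Gr].

**Remark 1.** The range $\alpha>2$ is optimal. For $V=0$ and $\alpha\le2$, scattering fails [Ba]. For $\alpha=2$, the profiles of small localized solutions carry a logarithmic phase [HN], so they do not converge in measure.

**Remark 2.** For $2<\alpha<4$ we do not decide whether the exceptional intervals can be removed, that is, whether *all* $H^1$ solutions scatter in $L^2$ or $H^1$. Nor do we claim that $d_\alpha$ is optimal.

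### Notations

We write $L=i\partial_t+\Delta$, $F(z)=|z|^\alpha z$ and $\gamma=\alpha/2-1$. The norms $\|\cdot\|_p$ are taken in $x$, and the norms $\|\cdot\|_{L^p}$ on $[0,\infty)\times\mathbb R$. Solutions and source terms are extended by zero to $t<0$. The Fourier transform is unitary and acts in $x$. The *spectrum* of a function is the support of its Fourier transform. An identity holds *at frequencies in* $\Omega$ if the Fourier transforms of both sides agree on $\Omega$. We identify a symbol with its Fourier multiplier.

Fix an integer $n\ge\max(4,4/\gamma)$. A *cutoff* is a function $\chi=\chi_0^n$, where $\chi_0$ is smooth, $0\le\chi_0\le1$, and $\chi_0'$ has compact support. We fix cutoffs $P_R$ equal to $1$ on $[-R,R]$ and supported in $[-R-1,R+1]$. Finally,
$$\mathcal I(f)=\sup_h\big\|\partial_x\big(\bar f\,f(\cdot+h)\big)\big\|_{L^2}.$$
All constants may depend on $\alpha$ and $V$.

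## 2. Preliminaries

### 2.1. Morawetz estimates

Given $f$, put $m=|f|^2$, $j=\operatorname{Im}\bar ff_x$ and $T=2|f_x|^2-\frac12m_{xx}$. If $Lf=g$, then
$$m_t+2j_x=2\operatorname{Im}\bar fg,\qquad j_t+T_x=\operatorname{Re}(\bar f_xg-\bar fg_x).\tag{2.1}$$
Suppose that these laws can be put in the form
$$\partial_t(m+c_0)+\partial_x(2j+q_0)=S_0,\qquad\partial_t(j+c_1)+\partial_x(T+q_1)=S_1.\tag{2.2}$$
Let $\sharp$ denote translation by $h$. Differentiate in time the quantity $\int(j+c_1)\int_{-\infty}^x(m+c_0)^\sharp$, and the same quantity with $f$ and $f^\sharp$ exchanged. Since $\int Tm^\sharp+T^\sharp m-4jj^\sharp=2\int|\partial_x(\bar ff^\sharp)|^2$, we obtain on any time interval
$$2\iint|\partial_x(\bar ff^\sharp)|^2+\iint\mathcal Q\le4A_0A_1+2A_0\|S_1\|_{L^1}+2A_1\|S_0\|_{L^1}.\tag{2.3}$$
Here $A_0=\sup_t\|m+c_0\|_1$ and $A_1=\sup_t\|j+c_1\|_1$. The function $\mathcal Q$ collects the terms containing some $c_\ell$ or $q_\ell$ in
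$$(T+q_1)(m+c_0)^\sharp-(j+c_1)(2j+q_0)^\sharp$$
and in the exchanged expression. For $H^1$ functions, the computation is justified by mollifying in $x$. We also use
$$\|f\|_{L^8}^8\lesssim\mathcal I(f)^2\|f\|_{L^\infty L^2}^4,\tag{2.4}$$
which follows from $\|m\|_\infty^3\lesssim\|m\|_1\|m_x\|_2^2$.

A solution of (1.1) satisfies (2.2) with $c_0=c_1=q_0=S_0=0$, $q_1=\frac\alpha{\alpha+2}|u|^{\alpha+2}$ and $S_1=-V'|u|^2$.

**Proposition 1.** *With constants depending on a bound for $\|\varphi\|_{H^1}$,*
$$\iint|V'||u|^2+V|u_x|^2+(V+|V'|)\big(\langle\cdot\rangle^{-4}*|u_x|^2\big)\le C,\qquad\mathcal I(u)\le C.\tag{2.5}$$
*Moreover, $\|u(t)\|_\infty\to0$ as $t\to\infty$.*

*Proof.* Assume first $V\not\equiv0$. Let $\ell$ be odd with $\ell'=(1+|x|/R)^{-3}$, and let $z=\sqrt{\ell'}\,u$. Since $(\log\ell')''=3(R+|x|)^{-2}-\frac6R\delta_0$,
$$\frac d{dt}\int\ell j=Q(t):=\int\Big(2|z_x|^2+\frac{3|z|^2}{2(R+|x|)^2}+|\ell V'||u|^2+\ell'q_1\Big)-\frac3R|z(0)|^2.\tag{2.6}$$
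On $[-R,R]$ we have $|\ell V'||u|^2\ge\frac18|xV'||z|^2$. Hence $|z(0)|^2\le C\int|z_x|^2+|\ell V'||u|^2$, with $C$ independent of $R$ for $R$ large. We fix $R$ so large that the negative term in (2.6) is absorbed. Then, for every $X$,
$$\int|V'||u|^2+\sup_{|x|\le X}|u|^2\le C_XQ,\qquad\int_0^\infty Q\,dt\le C.\tag{2.7}$$

Let $\mathcal R(x)=\int_0^{t_1}|u|^2dt$ and $\mathcal K(x)=\int_0^{t_1}|u_x|^2dt$. Integrating the momentum law in time and using (2.7), we find $|2\mathcal K-\frac12\mathcal R''+\int_0^{t_1}q_1dt|\le C$, uniformly in $t_1$. Thus $\mathcal R''\ge4\mathcal K-C$.

The function $y=\sqrt{\mathcal R}$ satisfies $y'^2\le\mathcal K$, so $2yy''\ge2y'^2-C$ where $y>0$. If $2y'^2>C$ at some point, then $y$ grows linearly on a half-line, which contradicts $\mathcal R\in L^1$. So $y'$ is bounded. Since $\mathcal R(0)\le C$, it follows that $|\mathcal R'|\lesssim\langle x\rangle$, and then $\int_x^{x+1}\mathcal K\lesssim\langle x\rangle$. This proves the first bound in (2.5), because $\sum_{i\in\mathbb Z}\langle i\rangle\sup_{[i,i+1]}V<\infty$.

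For any $V$, (2.3) now gives $\mathcal I(u)\le C$, since $\mathcal Q\ge0$. By (2.4), $u\in L^8$. As $u$ is uniformly continuous in $(t,x)$, it tends to zero uniformly. ∎

### 2.2. Weights

Fix a probability density $k=c\langle\cdot\rangle^{-20}*\vartheta^2$, where $\vartheta$ is a real, even Schwartz function with spectrum in $[-1,1]$. Then $k\simeq\langle x\rangle^{-20}$. Put $\mathsf Mg=k*|g|$, so that $\mathsf M\mathsf Mg\lesssim\mathsf Mg$. If $f$ has spectrum in $[\xi_1,\xi_2]$, Plancherel's theorem applied to $\vartheta(x-\cdot)f$ gives
$$(\xi_1-1)\,\mathsf Mm\le k*j\le(\xi_2+1)\,\mathsf Mm.\tag{2.8}$$
If the spectrum is bounded, we also have $|f|+|f_x|\lesssim\mathsf Mf$.

We use the following standard fact.

**(W)** *Let $\omega(x)\lesssim\langle(x-y)/\Lambda\rangle^{20}\omega(y)$, and let $\sigma$ be a scalar or $\ell^2$-valued symbol with $|\sigma^{(i)}|\lesssim\Lambda^i$ for $0\le i\le30$. Then $\sigma$ is bounded on $L^2(\omega\,dx)$, uniformly in $\Lambda$.*

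Indeed, between two intervals of length $\Lambda$ at distance $N\Lambda$ the operator has norm $O(\langle N\rangle^{-30})$, and Schur's test applies.

A *clock of speed* $\lambda$ is a function $b:\mathbb R^2\to[0,1]$ with $b_t\ge\lambda|b_x|$ in the sense of measures. A function $w\ge0$ is a $\lambda$-*weight* if $w\le b_t$ for such a clock. We measure source terms by
$$\|e\|_N^2=\inf\Big\{\iint|e|^2/w\ :\ w\text{ is a $100$-weight}\Big\}.$$
Weights form a convex, translation invariant set. Hence this is a norm, and convolution with an integrable kernel is bounded for it. Any $w(t)\ge0$ of integral at most one is a weight of every speed.

Let $\psi$ be a free wave with spectrum in $[-20,20]$, and let $b$ be a clock of speed $100$. By (2.8),
$$\int b_t|\psi|^2\lesssim\int b_t\,\mathsf M|\psi|^2\le2\int(k*b)_t|\psi|^2+2(k*b)_x\operatorname{Im}\bar\psi\psi_x,\tag{2.9}$$
where the last integral, taken over both terms, equals $\frac d{dt}\int(k*b)|\psi|^2$. By duality, for any $100$-weight $w$,
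$$\Big\|\int_{t_1}^{t_2}e^{it\xi^2}\hat e(t,\xi)\,dt\Big\|_{L^2([-1,1])}^2\lesssim\int_{t_1}^{t_2}\!\!\int|e|^2/w.\tag{2.10}$$

The *frame* of an interval $J=[\xi_J-v,\xi_J+v]$ is given by
$$\mathcal T_JU(t,x)=v^{-1/2}e^{-i(\xi_Jx/v+\xi_J^2t/v^2)}\,U\big(t/v^2,\;x/v+2\xi_Jt/v^2\big).$$
This map preserves mass and sends the frequencies in $J$ to $[-1,1]$. It turns $LU=\mu F(U)+e$ into the same equation with coupling $\mu v^{\alpha/2-2}$ and source $v^{-2}\mathcal T_Je$. We write $\|e\|_{N(J)}=\|v^{-2}\mathcal T_Je\|_N$. If $J\subset[-1,1]$ and $\lambda\ge4$, a clock of speed $\lambda$ becomes a clock of speed $(\lambda-2)/v$ in the frame of $J$, and $\iint|e|^2/b_t$ changes by a factor between $\frac12$ and $2$.

For an integer $\Lambda$, let $\mathcal J_\Lambda$ be the partition of $[-1,1]$ into $\Lambda$ equal intervals, and let $P_J=P_{600}(\Lambda(\xi-\xi_J))$. The next lemma distributes a source among these intervals with a loss independent of $\Lambda$.

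**Lemma 1.** *Let $e\in L^\infty L^2$ have spectrum in $[-11,11]$, with $\|e\|_N\le1$. Then $e=\bar e+Lh$ with $h(0)=0$, and there is a smooth clock $\bar b$ of speed $100$ such that $\bar w=\bar b_t\lesssim1$ satisfies the hypothesis of* (W) *at each time, and*
$$\iint|\bar e|^2/\bar w+\sum_{J\in\mathcal J_\Lambda}\iint|P_J\bar e|^2/\bar w\le C\quad\text{with $C$ independent of $\Lambda$,}$$
$$\|h\|_{L^\infty H^1}+\|h\|_{L^2H^1}+\iint|h|^2/\bar w\le C_\Lambda,\qquad\|h\|_{L^\infty}\le C_\Lambda\|e\|_{L^\infty}.$$

*Proof.* Choose a $100$-weight $w$ with clock $b$ such that $\iint|e|^2/w\le2$. Put $b^1=k*b$, $k_\Lambda(t,x)=\Lambda^{-2}k(t/\Lambda)k(x/\Lambda)$ and $\bar b=k_\Lambda*b^1$. Define
$$\bar e(t)=\frac1\Lambda\int_0^\Lambda e^{i\tau\Delta}e(t-\tau)\,d\tau,\qquad h(t)=-i\int_0^\Lambda\Big(1-\frac\tau\Lambda\Big)e^{i\tau\Delta}e(t-\tau)\,d\tau .$$
Then $Lh=e-\bar e$. Also $|h|+|h_x|\le C_\Lambda k_\Lambda*|e|$ and $(k_\Lambda*|e|)^2\lesssim\bar w\;k_\Lambda*(|e|^2/w)$. This gives the bounds on $h$.

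By (W), it remains to bound $\iint|\bar e|^2/\bar w$. By duality and Jensen's inequality, it suffices to prove that $\psi(t)=e^{i(t-t')\Delta}P_{11}\psi_0$ satisfies
$$\int_{t'-\Lambda}^{t'}\!\int w|\psi|^2\lesssim\Lambda\int\bar w(t',x)|\psi_0|^2dx.\tag{2.11}$$
Let $\beta(x)$ be the mean of $b^1$ over the square of side $2\Lambda$ centered at $(t',x)$. Then $|\beta'(x)|\lesssim\bar w(t',x)$. The function $b^1$ increases along directions with $|dx|\le dt$. So its oscillation on the square is at most $b^1(t'+3\Lambda,y)-b^1(t'-3\Lambda,y)$, for each $|y-x|\le\Lambda$. Averaging in $y$ gives $|b^1(t,x)-\beta(x)|\lesssim\Lambda\bar w(t',x)$ for $|t-t'|\le\Lambda$.

Now differentiate $\int(b^1-\beta)|\psi|^2$ in time and use (2.9). The left side of (2.11) is bounded by
$$C\Lambda\sup_{|t-t'|\le\Lambda}\int\bar w(t',x)\big(|\psi|^2+|\psi_x|^2\big)dx,$$
and (W) concludes the proof. ∎

### 2.3. Local plane waves

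Let $k_0=c\langle\cdot\rangle^{-4}$ have integral one. Given $U$, define at each point $(t,x)$
$$\xi_0=\frac{k_0*\operatorname{Im}\bar UU_x}{k_0*|U|^2},\qquad a=\sup_y\frac{|U(x+y)|}{\langle y\rangle^3},\qquad\delta=\sup_y\frac{|U(x+y)-U(x)e^{i\xi_0y}|}{\langle y\rangle^3},$$
with $\xi_0=0$ if $U(t)=0$. Then $\delta\le2a$. Put $\mathcal D=a\delta+|\partial_x|U|^2|$.

**Lemma 2.** *If $\|U\|_{L^\infty H^1}+\mathcal I(U)\le K$, then $\|\mathcal D\|_{L^2}+\|a\|_{L^8}+\|a\|_{L^\infty}\le C(K)$.*

*Proof.* Let $r_0=k_0*|U|^2$ and $\delta_0^2=\int k_0(y)|(U_x-i\xi_0(x)U)(x+y)|^2dy$. Expanding the square shows that
$$2r_0\delta_0^2\le\iint k_0(y)k_0(y')\big|\partial_x\big(U(x+y)\bar U(x+y')\big)\big|^2dy\,dy'.$$
So $d=r_0^{1/2}\delta_0$ is bounded in $L^2$. Sobolev's inequality, applied to $e^{-i\xi_0y}U(x+y)$, gives $a^2\lesssim r_0+d$ and $\delta\lesssim\delta_0$. Considering the cases $d\le r_0$ and $d>r_0$ separately, we obtain $a\delta\lesssim d$ and $a^8\lesssim r_0^4+\|U\|_{L^\infty}^4d^2$. We conclude by (2.4). ∎

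By (W), every symbol $\sigma$ that is bounded together with all its derivatives satisfies
$$(\sigma U)(x+y)=\sigma(\xi_0)U(x)e^{i\xi_0y}+\text{an error of norm }O(\delta)\text{ in }L^2(\langle y\rangle^{-8}dy).\tag{2.12}$$
For $\sigma\in C_c^\infty$, the error is pointwise $O(\delta\langle y\rangle^3)$, and $\sigma F(U)=\sigma(\xi_0)F(U)+O(a^\alpha\delta)$ at the point $x$. Thus a local expression can be computed on a plane wave, up to an error linear in $\delta$.

## 3. Localized conservation laws

In this section $U\in C([0,\infty),L^2)$, $e\in L^\infty L^2$, and
$$\|U\|_{L^\infty H^1}+\mathcal I(U)\le K,\qquad\mu>0,\qquad\mu\|U\|_{L^\infty}^\gamma\le\epsilon\le1.\tag{3.1}$$
Let $\chi$ be a cutoff. Let $P\in C_c^\infty$ equal $1$ near $\operatorname{supp}\chi'$, and near $\operatorname{supp}\chi$ if the latter is compact. We assume that $LU=\mu F(U)+e$ at frequencies in a neighborhood of $\operatorname{supp}\chi\cup\operatorname{supp}P$, and we put $f=\chi U$ and $Z=PU$. Implicit constants depend on $K,\chi,P$. The letter $\mathcal E$ denotes non-negative functions with $\|\mathcal E\|_{L^1}\lesssim1$.

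**Proposition 2.** *The function $f$ satisfies the first law in (2.2), and both laws if $\chi$ has compact support. Moreover:*

(a) $\sup_t\|c_\ell\|_1\lesssim\epsilon$ *and* $|c_0|+|q_0|\lesssim\epsilon(\mathsf M|f|^2+\mathcal E)$.

(b) *$S_\ell$ equals the corresponding right side of (2.1) with $g=\chi e$, plus $O(\epsilon\mathcal E+\epsilon Y\,\mathsf M(Pe))$. One can take $Y=|Z|$, or $Y=|f|+\mathcal D$ if $\chi$ has compact support.*

(c) *If $\chi$ has compact support, then $\iint\mathcal Q\ge-C\epsilon$ in (2.3), uniformly in $h$.*

*Proof.* Put $\rho=|U|^2$, $W=\mu|U|^\alpha$, $a_\chi=|U|\chi(\xi_0)$, $\phi_0=\chi^2$ and $\phi_1=\xi\chi^2$. We use throughout that $\mu a^{\alpha-2}\lesssim\epsilon a^\gamma\lesssim\epsilon$. In particular, $|W_x|\lesssim\epsilon\mathcal D$.

**Step 1: the commutator.** We have $Lf=Wf+g+\chi e$, where
$$g=[\chi,W]U=\int_0^1\!\!\int\Omega(y)\,W_x(x+\tau y)\,U(x+y)\,dy\,d\tau .$$
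Here $\Omega$ is the Schwartz function with $\int\Omega(y)e^{i\xi y}dy=-i\chi'(\xi)$. In the integrand of $2\operatorname{Im}\bar fg$, replace $U$ and $f$ by their plane waves at the point $x+\tau y$. By (2.12), the error has $L^1$ norm $\lesssim\iint|W_x|a\delta\lesssim\epsilon$. (The point where $f$ is evaluated has a density with at most a logarithmic singularity, so the $L^2$ bound in (2.12) suffices.)

What remains is $\iint H(x+\tau y,y)\,dy\,d\tau$, where
$$H(x,y)=2W_x\,\rho\,\chi(\xi_0)\operatorname{Im}\big(\Omega(y)e^{i\xi_0y}\big).$$
Write $H(x+\tau y,y)=H(x,y)+\partial_x\int_0^{\tau y}H(x+z,y)\,dz$, and note that $\int H\,dy=-\phi_0'(\xi_0)\rho W_x$.

The momentum source is $-W_x|f|^2+2\operatorname{Re}\bar f_xg-\partial_x\operatorname{Re}\bar fg$. It is treated in the same way, and its main term is $-(\chi^2+2\xi\chi\chi')(\xi_0)\rho W_x$. Thus, apart from the terms containing $e$, the right side of the $\ell$-th law in (2.1) is
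$$-\phi_\ell'(\xi_0)\rho W_x+\partial_xR_\ell+O(\epsilon\mathcal E),\qquad|R_0|\lesssim\epsilon\,\mathsf M(a\,a_\chi\mathcal D),\quad\|R_1\|_{L^{4/3}}\lesssim\epsilon.\tag{3.2}$$

**Step 2: the pressure.** Write $\phi=\phi_\ell$, $r=|Z|^2$, $\mathsf j=\operatorname{Im}\bar ZZ_x$ and $\zeta=\mathsf j/r$. The densities and fluxes below are set to zero where $Z=0$, and they are locally absolutely continuous. From (2.12),
$$|r_x|+|r_{xx}|+|\mathsf j_x|\lesssim a\delta,\qquad|Z|\min(1,|\zeta-\xi_0|)+|\partial_x|Z||\lesssim\delta.\tag{3.3}$$
For the second bound, use $|Z_x-i\xi_0Z|\lesssim\delta$ if $\xi_0\in\operatorname{supp}P$, and $|Z|+|Z_x|\lesssim\delta$ otherwise.

The quantity $\beta=r\phi'(\zeta)$ is a Lipschitz function of $(r,\mathsf j)$. So $\beta=\phi'(\xi_0)\rho+O(a\delta)$ and $|\beta_x|\lesssim a\delta$. With $\widetilde W=\mu r^{\alpha/2}$, we claim that
$$|\beta_x||W-\widetilde W|\lesssim\epsilon\mathcal D^2,\qquad|\beta||W-\widetilde W|\lesssim\epsilon\big(|\beta|\mathcal D+a^2\delta^2\big).\tag{3.4}$$
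If $P(\xi_0)=1$, this follows from $|W-\widetilde W|\lesssim\epsilon a\delta$. Otherwise, wherever $\zeta\in\operatorname{supp}\phi'$, (3.3) gives $|Z|\lesssim\delta$. Then (2.12) gives $|Z_x|+|Z_{xx}|\lesssim\delta$, so $|\beta|+|\beta_x|\lesssim\delta^2$, and (3.4) follows again.

Let $G=\frac{2\mu}{\alpha+2}r^{1+\alpha/2}$ and $p=\frac\alpha2G$. Since $\beta\widetilde W_x=\phi'(\zeta)p_x$, we obtain
$$-\phi'(\xi_0)\rho W_x=p\,\phi''(\zeta)\zeta_x-\partial_x\big(p\,\phi'(\zeta)+\beta(W-\widetilde W)\big)+O(\epsilon\mathcal E).\tag{3.5}$$

**Step 3: the correction.** Regard $\Gamma=\frac12G\phi''(\zeta)$ as a function of $(r,\mathsf j)$. It satisfies $|\nabla\Gamma|\lesssim\mu r^{\alpha/2}\chi(\zeta)$ and $|\nabla^2\Gamma|\lesssim\epsilon$. The laws (2.1) for $Z$ read
$$r_t+2(r\zeta)_x=\sigma_0,\qquad\mathsf j_t+(2r\zeta^2+\Theta)_x=\sigma_1,\qquad\Theta=2(\partial_x|Z|)^2-\tfrac12r_{xx}=O(a\delta).$$
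The nonlinear parts of $\sigma_0,\sigma_1$ vanish on plane waves. Hence $|\sigma_0|+|\sigma_1|\lesssim\mu a^{\alpha+1}\delta+a\,\mathsf M(Pe)$. Since $rG'(r)-G=p$, the chain rule gives
$$\Gamma_t+\partial_x(2\zeta\Gamma+\Gamma_{\mathsf j}\Theta)=-p\,\phi''(\zeta)\zeta_x+\Theta\,\partial_x\Gamma_{\mathsf j}+\Gamma_r\sigma_0+\Gamma_{\mathsf j}\sigma_1.\tag{3.6}$$
The last three terms are
$$O\big(\epsilon\mathcal D^2+\epsilon a^4\mathcal D+\epsilon a^2|Z|\chi(\zeta)\,\mathsf M(Pe)\big).$$
If $\chi$ has compact support, then $|Z|\chi(\zeta)\lesssim|f|+\delta$ by (3.3). Adding (3.6) to the $\ell$-th law cancels the first term of (3.5). We obtain (2.2) and (b), with
$$c_\ell=\tfrac12G\phi_\ell''(\zeta),\qquad q_\ell=p\phi_\ell'(\zeta)+\zeta G\phi_\ell''(\zeta)+\tilde q_\ell,\qquad\tilde q_\ell=\Gamma_{\mathsf j}\Theta+\beta(W-\widetilde W)-R_\ell.$$
By Lemma 2, $\|\tilde q_\ell\|_{L^{4/3}}\lesssim\epsilon$.

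**Step 4: proof of (a).** The first bound follows from $|c_\ell|\lesssim\epsilon r$. For the second, (3.3) gives $r\chi_0(\zeta)^\nu\lesssim\rho\chi_0(\xi_0)^\nu+\delta^2$ for $\nu\ge2$. Also $|\phi_0^{(i)}|\lesssim\chi_0^{2n-i}$. With $\sigma=2/n$, this yields
$$|c_0|+|q_0|\lesssim\epsilon\Big(a^{2+\gamma+\sigma}a_\chi^{2-\sigma}+a\,a_\chi\mathcal D+\mathsf M(a\,a_\chi\mathcal D)+\mathcal D^2\Big).$$
By (2.12), $a_\chi\lesssim\mathsf f+\delta$, where $\mathsf f^2=\mathsf M|f|^2$. Hence $a\,a_\chi\mathcal D\lesssim\mathsf f^2+\mathcal D^2$. Since $\sigma\le\min(\frac12,\frac\gamma2)$ and $a$ is bounded, Young's inequality gives
$$a^{2+\gamma+\sigma}\mathsf f^{2-\sigma}\lesssim\mathsf f^2+a^8,\qquad a^{2+\gamma+\sigma}\delta^{2-\sigma}\le\mathcal D^{2-\sigma}a^{\gamma+2\sigma}\lesssim\mathcal D^2+a^8 .$$
This proves (a).

**Step 5: proof of (c).** The functions $c_\ell$ and $q_\ell-\tilde q_\ell$ are $O(\epsilon a^4)$, so their $L^2$ norms are $O(\epsilon)$. The densities are $O(a^2)$, hence bounded in $L^4$. We may therefore drop from $\mathcal Q$, at a cost $O(\epsilon)$, the terms containing $\tilde q_\ell$ and the terms quadratic in the corrections. By (2.12),
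$$(m,j,T)=r\phi_0(\zeta)\,(1,\zeta,2\zeta^2)+O(\mathcal D),$$
and these errors also cost $O(\epsilon)$. We are left with $r^\sharp\phi_0(\zeta^\sharp)\,\Xi(\zeta^\sharp)$ and the exchanged term, where
$$\Xi(\xi)=(q_1-\tilde q_1)-\xi(q_0-\tilde q_0)+2\xi^2c_0-2\xi c_1 .$$
Since $\phi_1'-\xi\phi_0'=\phi_0$ and $\phi_1''-\xi\phi_0''=2\phi_0'$, we have $\Xi(\zeta)=p\,\phi_0(\zeta)\ge0$. Finally,
$$r^\sharp\phi_0(\zeta^\sharp)\,|\Xi(\zeta^\sharp)-\Xi(\zeta)|\lesssim\epsilon\,r^\sharp r^2|\zeta-\zeta^\sharp|\lesssim\epsilon\,a^3a^\sharp\,|\partial_x(\bar ZZ^\sharp)| .$$
The integral of this is $O(\epsilon)$, because $\mathcal I(Z)\lesssim\mathcal I(U)$. ∎

**Lemma 3.** *Suppose that $\chi$ is supported in one of the half-lines $\pm\xi\ge R-\frac12$, with $R\ge4$. If $\epsilon$ is small, then $\mathsf M|f|^2$ is an $R$-weight multiplied by $\|f\|_{L^\infty L^2}^2+\|S_0\|_{L^1}+C\epsilon$.*

*Proof.* Take the sign $+$, and set
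$$B(t,x)=\int_x^\infty k*(m+c_0)+\int_0^t\big(\|S_0\|_1+C'\epsilon\|\mathcal E\|_1\big)d\tau .$$
By (2.8), $2k*j\ge(R+1)\mathsf Mm$. By Proposition 2(a), we get $B_t\ge\mathsf Mm$ and $B_t\ge R|B_x|$ when $C'$ is large and $\epsilon$ is small. Extend $B$ to $t<0$ by its infimum, and normalize. For the sign $-$, integrate over $(-\infty,x)$ instead. ∎

**Proposition 3.** *Suppose that $\chi$ is supported in $[-\lambda,\lambda]$, with $\lambda\ge1$. Let $b$ be a smooth clock of speed $10\lambda$ such that $w=b_t\le K$ and $\iint|e|^2/w\le K$. For $\eta>0$, put*
$$\mathfrak m=\|f(0)\|_2^2+\iint|\chi e|^2/w+\eta .$$
*If $\epsilon$ is small in terms of $K,\chi,P,\eta$, then*
$$\|f\|_{L^\infty L^2}^2+\|S_0\|_{L^1}+\mathcal I(f)\le C_\lambda\mathfrak m,$$
*where $C_\lambda$ depends only on $\lambda$.*

*Proof.* Work on a bounded time interval, where $X=\iint w\,\mathsf M|f|^2$ is finite. We have $\|e\|_{L^2}\le K$. So Proposition 2(b) and the Cauchy–Schwarz inequality give
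$$\|S_0\|_{L^1}+\|S_1\|_{L^1}\le C_\lambda(X\mathfrak m)^{1/2}+C\epsilon(1+X^{1/2}).$$
Test the mass law against $1$ and against $k*b$. By (2.8) and Proposition 2(a),
$$\|f\|_{L^\infty L^2}^2+X\le10\big(\|f(0)\|_2^2+\|S_0\|_{L^1}\big)+C\epsilon(1+X).$$
For small $\epsilon$, all these quantities are therefore at most $C_\lambda\mathfrak m$. Now (2.3) and Proposition 2(c) give $\mathcal I(f)^2\le C_\lambda\mathfrak m^2$. The bounds do not depend on the time interval. ∎

## 4. Passing to a finer scale

We say that $U\in C([0,\infty),L^2)$ is a *$K$-state with coupling $\mu$* if there is $e\in L^\infty L^2$, with spectrum in $[-11,11]$, such that:

* **(S1)** $LU=\mu F(U)+e$ at frequencies in $(-10,10)$;
* **(S2)** $\|U(0)\|_2\le1$ and $\|e\|_N\le1$;
* **(S3)** $\|U\|_{L^\infty H^1}+\mathcal I(U)\le K$;
* **(S4)** $K^{-1}\mathsf M|(1-P_4)U|^2$ is a $4$-weight.

The next lemma estimates the error made by removing distant frequencies from the nonlinearity.

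**Lemma 4.** *With $\mathsf n^2=\mathsf M|(1-P_{100})U|^2$, we have*
$$\big|P_{10}\big(F(U)-F(P_{500}U)\big)\big|\lesssim a^{\alpha-1}\delta\,\mathsf n .$$

*Proof.* Let $U_2=(1-P_{500})U$. By (W), $\mathsf M|U_2|^2\lesssim\mathsf n^2$. So the left side is always $O(a^\alpha\mathsf n)$, and we may assume $\delta\le ca$ with $c$ small. Then $|U(x)|\ge a/2$.

If $|\xi_0|\ge200$, (2.12) gives $\mathsf n\gtrsim a$. Both $P_{10}F(U)$ and $P_{10}F(P_{500}U)$ are $O(a^\alpha\delta)$, since $P_{10}(\xi_0)=0$.

If $|\xi_0|<200$, then $U$ and $P_{500}U$ are $O(\delta\langle y\rangle^3)$ away from the same plane wave. By Taylor's formula, at the point $x+y$,
$$F(U)-F(P_{500}U)=C_1U_2+C_2e^{2i\xi_0y}\,\overline{U_2}+O\big(a^{\alpha-1}\delta\langle y\rangle^{3\alpha}|U_2|\big),$$
with $C_1,C_2$ independent of $y$. The first two terms have spectrum in $|\xi|\ge100$, so $P_{10}$ annihilates them. ∎

**Proposition 4.** *There is $K_0\ge1$ with the following property. For every $K\ge1$ and every integer $\Lambda\ge200$, there are $\epsilon_0,C>0$ such that if $U$ is a $K$-state with*
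$$\epsilon:=\mu\min\big(1,\|U\|_{L^\infty}+\|e\|_{L^\infty}\big)^\gamma\le\epsilon_0,$$
*then for each $J\in\mathcal J_\Lambda$ there are $\mathfrak m_J>0$ and functions $U_J,g_J$ satisfying:*

(i) $\sum_J\mathfrak m_J\le K_0$;

(ii) *$\mathfrak m_J^{-1/2}\mathcal T_JU_J$ is a $K_0$-state with coupling $\mu\,\mathfrak m_J^{\alpha/2}\Lambda^{2-\alpha/2}$;*

(iii) *$\mu F(U)=\mu F(U_J)+g_J$ at frequencies in $J$, and $\|g_J\|_{N(J)}\le C\epsilon$.*

*Proof.* In this proof $C$ may depend on $K$ and $\Lambda$, while "absolute" constants may not.

Apply Lemma 1 to $e$, and put $U'=U-h$. At frequencies in $(-10,10)$,
$$LU'=\mu F(U')+e',\qquad e'=\bar e+\mu\big(F(U)-F(U')\big),\qquad|e'-\bar e|\le C\epsilon|h| .$$
The bounds on $h$ show that $U'$ satisfies (3.1) with constants $C$ and $C\epsilon$. It also satisfies (S4) with constant $C$, since $\mathsf M|(1-P_4)h|^2\lesssim\|h(t)\|_2^2$ is integrable in time. Define
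$$\mathfrak m_J=K_1\Big(\|P_JU(0)\|_2^2+\iint|P_J\bar e|^2/\bar w+\frac1\Lambda\Big),$$
where $K_1$ is a large absolute constant. Then (i) follows from Lemma 1.

Fix $J$ and pass to its frame, keeping the same letters. The equation for $U'$ now holds for $|\xi|<9\Lambda$, and $\bar b$ has speed $98\Lambda$. Set $U_J=P_{500}U'$.

**The bounds (S3) and (S4).** Apply Proposition 3, with $\lambda=1000$ and $\eta=1/\Lambda$, to $P_{500}$ and to fixed cutoffs $\chi_\pm$ that equal $1$ on $\pm[4,501]$ and are supported in $\pm[\frac72,502]$. By (W), for $\epsilon_0$ small, the corresponding $\mathfrak m$ is at most an absolute constant times $\mathfrak m_J/K_1$. This gives (S3) for $\mathfrak m_J^{-1/2}U_J$ with an absolute constant. The function $(1-P_4)U_J$ is a sum of fixed multipliers applied to $\chi_\pm U'$. So Lemma 3 and (W) give (S4), also with an absolute constant.

**The new error.** Split $U'$ using the multiplier $P_4$ of the original frame. By (S4), the outer piece contributes to $\mathsf M|(1-P_{100})U'|^2$ at most $C$ times a weight of speed $2\Lambda$. The inner piece has spectrum in $|\xi|\le6\Lambda$. Its parts with $\pm\xi\ge100$ are controlled by Proposition 3, with $\lambda=7\Lambda$, and by Lemma 3, with $R=100$. Hence $C^{-1}\mathsf M|(1-P_{100})U'|^2$ is a $100$-weight. Lemmas 2 and 4 now show that
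$$g'=\mu P_{10}\big(F(U')-F(U_J)\big)\quad\text{satisfies}\quad\|g'\|_N\le C\epsilon\|\mathcal D\|_{L^2}\le C\epsilon .$$

At frequencies in $(-10,10)$ we have $LU_J=\mu F(U_J)+P_{10}e'+g'$. This is (S1), and (S2) holds after division by $\mathfrak m_J^{1/2}$ if $K_1$ is large and $\epsilon_0$ is small. Finally, (iii) holds with $g_J=g'+P_{10}(e'-\bar e)$. ∎

## 5. Construction of the exceptional set

In this section $I$ is an interval with center $\xi_I\ne0$ and half-length $v_0=|\xi_I|/200$, and $u$ solves (1.1) with $\|\varphi\|_{H^1}\le B$. Constants depend on $I$ and $B$.

**Proposition 5.** *We have $\|P_{10}\mathcal T_I(Vu)\|_N\le C$. There are $\mathfrak m_0$ and $K$ such that, if $A=\|u\|_{L^\infty}$ is small enough, then $U=\mathfrak m_0^{-1/2}\mathcal T_Iu$ is a $K$-state with coupling $\mathfrak m_0^{\alpha/2}v_0^{\alpha/2-2}$, and $\|U\|_{L^\infty}+\|e\|_{L^\infty}\le CA$.*

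*Proof.* In the frame of $I$, a function of $x$ becomes a function of $x\pm400t$. Thus the integrable function $V+|V'|$ becomes a multiple of a $100$-weight. The original zero frequency lies at $\mp200$. So $P_{10}\mathcal T_I(Vu)$ is the convolution of $\mathcal T_I(V'u+Vu_x)$ with a Schwartz kernel, and the first claim follows from (2.5).

Take $e=\mathfrak m_0^{-1/2}v_0^{-2}P_{10}\mathcal T_I(Vu)$ with $\mathfrak m_0$ large. Then (S1), (S2) and (S3) hold.

For (S4), we use Proposition 2 and Lemma 3 for the full equation, with $P=P_{10}$ and with cutoffs $\chi$ equal to $1$ on $\pm[4,\infty)$ and supported in $\pm[\frac72,\infty)$. Only $\|S_0\|_{L^1}$ has to be bounded, and we do this in the original variables.

Since $V$ is real, $\operatorname{Im}\bar f\chi(Vu)=\operatorname{Im}\bar f[\chi,V]u$. By the commutator formula in Step 1 of the proof of Proposition 2, its $L^1$ norm is $\lesssim\iint|V'|a^2$. This is bounded by (2.5), because $a^2\lesssim|u|^2+\langle\cdot\rangle^{-4}*|u_x|^2$. Next, $P$ is supported away from the zero frequency, so
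$$\iint|Z|\,\mathsf M\big(P(Vu)\big)\lesssim\iint\big(|V'||u|+V|u_x|\big)\,\mathsf Mu_x\le C,$$
again by (2.5). ∎

**Proposition 6.** *Let $s\in(d_\alpha,1]$ and $\eta>0$. If $\|u\|_{L^\infty}$ is small in terms of $I,B,s,\eta$, then there is a union $\mathcal B$ of intervals with $\sum|J|^s\le\eta$ such that*
$$\int_0^te^{i\tau\xi^2}\widehat{F(u)}(\tau,\xi)\,d\tau$$
*has norm at most $\eta$ in $L^2(I\setminus\mathcal B)$ for all $t$, and converges in this space as $t\to\infty$.*

*Proof.* Choose $\theta\in(d_\alpha,s)$. Then $\kappa=(1+\theta)\alpha/2-2>0$. Choose an integer $\Lambda\ge200$ with $\Lambda^{\min(s-\theta,\kappa)}\ge2K_0$. Let $v_1=v_0/\Lambda_1$, with $\Lambda_1$ a large integer to be chosen, and let $v_i=v_1\Lambda^{1-i}$.

We construct generations of intervals of half-length $v_i$. Each interval $J$ carries a function $U_J$, written in the original variables, and a number $\mathfrak m_J$. They are such that $\mathfrak m_J^{-1/2}\mathcal T_JU_J$ is a $K_0$-state with coupling $\mu_J=\mathfrak m_J^{\alpha/2}v_i^{\alpha/2-2}$.

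The first generation comes from Proposition 5 and from Proposition 4 applied with $\Lambda_1$. This is allowed when $\|u\|_{L^\infty}$ is small. In generation $i$, we *discard* $J$ if $\mathfrak m_J>v_i^\theta$. Otherwise $\mu_J\le v_i^\kappa\le v_1^\kappa$. For $v_1$ small, Proposition 4 then applies with $K_0$ and $\Lambda$, and produces the children of $J$. At each step the numbers given by Proposition 4 are multiplied by that of the parent. By induction,
$$\sum_{J\text{ of generation }i}\mathfrak m_J\le K_0^i\,\mathfrak m_0.\tag{5.1}$$

Let $\mathcal B$ be the union of the discarded intervals. By (5.1),
$$\sum_{J\text{ discarded}}|J|^s\le2\sum_{i\ge1}K_0^i\mathfrak m_0\,v_i^{s-\theta}\le Cv_1^{s-\theta}.$$

Almost every $\xi\in I\setminus\mathcal B$ lies in a unique nested sequence $J_1\supset J_2\supset\cdots$. By (iii), at this frequency
$$F(u)=g_{J_1}+\dots+g_{J_i}+F(U_{J_i}).\tag{5.2}$$
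For retained intervals of generation $i$ we have $\|U_J\|_{L^\infty}^2\lesssim\mathfrak m_Jv_i\le v_i$. Hence
$$\sum_J\|F(U_J)\|_{L^\infty L^2}^2\lesssim v_i^\alpha K_0^i\longrightarrow0 .$$
So the last term of (5.2) disappears as $i\to\infty$, on each bounded time interval.

Put $\Upsilon_i^2=\sum_J\|g_J\|_{N(J)}^2$, where the sum runs over generation $i$. By (iii) and (5.1),
$$\Upsilon_1\le C(\Lambda_1)\|u\|_{L^\infty}^\gamma,\qquad\Upsilon_i^2\le Cv_{i-1}^{2\kappa}K_0^{i-1}\le Cv_1^{2\kappa}4^{-i}\quad(i\ge2).$$
The intervals of one generation do not overlap. By (2.10), the contribution of generation $i$ to our integral therefore has norm $O(\Upsilon_i)$ for all $t$, and converges as $t\to\infty$. We conclude by summing over $i$, taking first $v_1$ small and then $\|u\|_{L^\infty}$ small. ∎

*Proof of Theorem 1.* We may assume $s\le1$ and $\eta\le1$. By Duhamel's formula,
$$e^{it\xi^2}\hat u(t)=e^{it_0\xi^2}\hat u(t_0)-i\int_{t_0}^te^{i\tau\xi^2}\big(\widehat{Vu}+\widehat{F(u)}\big)d\tau.\tag{5.3}$$
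Cover $\mathbb R\setminus\{0\}$ by a locally finite family of intervals $I_1,I_2,\dots$ as above. On each $I_l$, the term containing $V$ converges in $L^2$, by Proposition 5 and (2.10). Since $\|u(t)\|_\infty\to0$, Proposition 6 applies to $u(t_0+\cdot)$ on $I_l$, with $2^{-l-1}\eta$ in place of $\eta$, once $t_0=t_0(l)$ is large.

Take all the discarded intervals, together with a small interval around $0$. Outside their union the profile converges in $L^2$, because the $H^1$ bound controls high frequencies uniformly. Letting $\eta\to0$ gives convergence in measure, so the limit $\hat u_+$ does not depend on any of the choices. The $H^1$ bound then implies that $u_+\in H^1$, that $e^{-it\Delta}u(t)\rightharpoonup u_+$ in $H^1$, and that the profile converges in $L^p$ for $1\le p<2$. ∎

*Proof of Corollary 1.* At time $t_n$, the exceptional intervals carry mass at most $C\eta$. So $\|u_+\|_2^2\ge\|\varphi\|_2^2-C\eta$ for every $\eta$. The norms are thus equal, and the weak convergence is strong. ∎

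## 6. Scattering in $H^1$

We use the classical formula
$$\big\|e^{it\Delta}\psi-(2it)^{-1/2}e^{ix^2/4t}\hat\psi(x/2t)\big\|_2\to0\qquad(\psi\in L^2).\tag{6.1}$$

**Proposition 7.** *If $\varphi\in\Sigma$, then $u$ scatters in $H^1$.*

*Proof.* We treat $V\not\equiv0$; if $V=0$, the terms containing $V$ are absent. The function $z(t,y)=t^{1/2}e^{-ity^2/4}u(t,ty)$ solves
$$iz_t+t^{-2}z_{yy}=V(ty)z+t^{-\alpha/2}F(z).$$
Put $\mathcal K=t^{-2}\|z_y\|_2^2=\|(\partial_x-\frac{ix}{2t})u\|_2^2$ and $\mathcal H=\mathcal K+\int V|u|^2+\frac2{\alpha+2}|u|^{\alpha+2}$. The pseudo-conformal law is
$$t\mathcal H'=-2\mathcal K+\int xV'|u|^2-\tfrac\alpha{\alpha+2}|u|^{\alpha+2}.$$
We have $|u(x)|^2\le2|u(0)|^2+2|x|\mathcal K$ and $xV\in L^1$. With (2.7), this gives $\int V|u|^2\le\frac14\mathcal K+CQ$. For $\beta=\min(\frac12,\gamma)$ we deduce
$$(t^{1+\beta}\mathcal H)'\le Ct^\beta Q.\tag{6.2}$$

Let $\tilde\ell(x)=\int_0^x\ell$, and note that $x\ell-\tilde\ell$ is bounded. By (2.6), the derivative of $t\int\ell j-\frac12\int\tilde\ell|u|^2$ is $tQ$. Hence $\int_0^t\tau Q\,d\tau\lesssim1+t\mathcal K(t)^{1/2}$. Integrating (6.2) over dyadic intervals, we find that $Y(t)=\sup_{1\le\tau\le t}\tau^{1+\beta}\mathcal H(\tau)$ satisfies $Y\lesssim1+Y^{1/2}$. Thus $\mathcal H(t)\lesssim t^{-1-\beta}$.

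As in [TY], mass conservation gives
$$\|z(t')-z(t)\|_2^2\le2\int_t^{t'}|\langle z_\tau(\tau),z(t)\rangle|\,d\tau .$$
Since $|u(t,0)|^2\lesssim\mathcal H(t)$, for $\tau\ge t$ we have
$$\int V(\tau y)|z(t,y)|^2dy\lesssim\tau^{-1}|z(t,0)|^2+\tau^{-2}\|z_y(t)\|_2^2\lesssim(t/\tau)\mathcal H(t).$$
By Hölder's inequality, each of the three terms of the equation for $z$ contributes $O(t^{-1-\beta}(t/\tau)^{1+\beta/2})$ to the integrand. So $z(t)$ converges in $L^2$. By (6.1), $u$ scatters in $L^2$.

Finally, $\|yz\|_2$ is bounded, and uniformly in $R$,
$$\Big|\frac d{dt}\int(|y|-R)_+^2|z|^2\Big|\lesssim t^{-1}\mathcal K^{1/2},$$
which is integrable. So the measures $y^2|z(t)|^2dy$ are tight. Therefore $\|u_x(t)\|_2=\frac12\|yz(t)\|_2+o(1)\to\|\partial_xu_+\|_2$, and the convergence holds in $H^1$. ∎

**Proposition 8.** *If the solution with data $\varphi^0$ scatters in $H^1$, then $\varphi\mapsto u_+$ is continuous at $\varphi^0$, from $H^1$ to $H^1$ with its weak topology.*

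*Proof.* We first show that for every $A>0$ and every sufficiently large $t_0$, all data near $\varphi^0$ satisfy
$$\sup_{t\ge t_0}\|u(t)\|_\infty\le A.\tag{6.3}$$
Let $g(0)=g'(0)=0$ and $g''(y)=\frac12P_1(y/R)$. With $y=x/t$, put
$$\Phi(t)=\int(g-yg')|u|^2+2g'j .$$
The conservation laws and $xV'\le0$ give
$$\Phi'=\frac1t\int g''\Big(4\big|(\partial_x-\tfrac{iy}2)u\big|^2+2q_1\Big)-\frac1{t^3}\int g''''|u|^2-2\int g'V'|u|^2\ge-Ct^{-3}.$$
The function $g-yg'+g'^2$ vanishes at $0$ and has derivative $g''(2g'-y)$, so it is non-positive. Hence $\Phi(t)\le\|u_x(t)\|_2^2$, and for $t\ge t_0$,
$$\tfrac2{\alpha+2}\|u(t)\|_{\alpha+2}^{\alpha+2}\le E(\varphi)-\Phi(t_0)+Ct_0^{-2}.$$
For the data $\varphi^0$, (6.1) shows that $\Phi(t_0)\to\int g(2\xi)|\hat u_+|^2$. As $R\to\infty$, this limit tends to $\|\partial_xu_+\|_2^2=E(\varphi^0)$. So the right side above is small for $R$ and $t_0$ large, and by continuity it remains small near $\varphi^0$. With the $H^1$ bound, this proves (6.3).

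Now fix $\psi$ with $\hat\psi\in C_c^\infty(\mathbb R\setminus\{0\})$, and $\eta\in(0,1)$. Cover the support of $\hat\psi$ by finitely many intervals $I$. By (6.3), Proposition 6 with $s=1$ applies on each of them, from time $t_0$ on, for all data near $\varphi^0$.

Pair (5.3) with $\hat\psi$. The nonlinear integral is at most $\eta$ in $L^2(I\setminus\mathcal B)$. It is bounded in $L^2(I)$, because the other terms of (5.3) are, and $|\mathcal B|\le\eta$. So it contributes $O(\eta^{1/2})$. Stationary phase gives $|e^{i\tau\Delta}\psi(x)|\lesssim\tau^{-3/2}\langle x\rangle$, so the term containing $V$ contributes $O(t_0^{-1/2})$. Therefore
$$\big|\langle u_+-e^{-it_0\Delta}u(t_0),\psi\rangle\big|\le C_\psi\big(\eta^{1/2}+t_0^{-1/2}\big)$$
near $\varphi^0$. The map $\varphi\mapsto u(t_0)$ is continuous, such functions $\psi$ are dense, and $u_+$ is locally bounded in $H^1$. The claim follows. ∎

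*Proof of Theorem 2.* Since $\|u(t)\|_\infty\to0$, we have $\|u(t)\|_{H^1}^2\to\|\varphi\|_2^2+E(\varphi)$. Hence
$$\mathfrak d(\varphi)=\|\varphi\|_2^2+E(\varphi)-\|u_+\|_{H^1}^2$$
is non-negative, and it vanishes exactly when $u$ scatters in $H^1$. By Proposition 8 and the weak lower semicontinuity of the norm, $\mathfrak d$ is continuous at each of its zeros. Its zero set is therefore the intersection of the interiors of the sets $\{\mathfrak d<1/l\}$, $l\ge1$, which is a $G_\delta$. By Proposition 7, it contains the dense subspace $\Sigma$. ∎

## References

[Ba] J. E. Barab, *Nonexistence of asymptotically free solutions for a nonlinear Schrödinger equation*, J. Math. Phys. 25 (1984).

[BGTV] N. Burq, V. Georgiev, N. Tzvetkov, N. Visciglia, *$H^1$ scattering for mass-subcritical NLS with short-range nonlinearity and initial data in $\Sigma$*, Ann. Henri Poincaré 24 (2023).

[BT] N. Burq, L. Thomann, *Almost sure scattering for the one dimensional nonlinear Schrödinger equation*, Mem. Amer. Math. Soc. 1480 (2024).

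[BV] V. Banica, N. Visciglia, *Scattering for NLS with a delta potential*, arXiv:1504.02640.

[Ca] T. Cazenave, *Semilinear Schrödinger equations*, Courant Lecture Notes 10, 2003.

[CGT] J. Colliander, M. Grillakis, N. Tzirakis, *Tensor products and correlation estimates with applications to nonlinear Schrödinger equations*, Comm. Pure Appl. Math. 62 (2009).

[CKN] L. Caffarelli, R. Kohn, L. Nirenberg, *Partial regularity of suitable weak solutions of the Navier–Stokes equations*, Comm. Pure Appl. Math. 35 (1982).

[Do] B. Dodson, *Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schrödinger equation when $d=1$*, arXiv:1010.0040.

[DZ] P. D'Ancona, A. Zanni, *Scattering for the defocusing NLS on the line with variable coefficients*, arXiv:2303.16269.

[Gr] G. M. Graf, *Asymptotic completeness for $N$-body short-range quantum systems: a new proof*, Comm. Math. Phys. 132 (1990).

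[HN] N. Hayashi, P. Naumkin, *Asymptotics for large time of solutions to the nonlinear Schrödinger and Hartree equations*, Amer. J. Math. 120 (1998).

[IT] M. Ifrim, D. Tataru, *Global solutions for 1D cubic defocusing dispersive equations: Part I*, arXiv:2205.12212.

[KMMV] R. Killip, S. Masaki, J. Murphy, M. Visan, *Large data mass-subcritical NLS: critical weighted bounds imply scattering*, NoDEA 24 (2017).

[La] D. Lafontaine, *Scattering for NLS with a potential on the line*, arXiv:1609.01993.

[LPT] P.-L. Lions, B. Perthame, E. Tadmor, *Kinetic formulation of the isentropic gas dynamics and $p$-systems*, Comm. Math. Phys. 163 (1994).

[Na] K. Nakanishi, *Energy scattering for nonlinear Klein–Gordon and Schrödinger equations in spatial dimensions 1 and 2*, J. Funct. Anal. 169 (1999).

[PV] F. Planchon, L. Vega, *Bilinear virial identities and applications*, Ann. Sci. Éc. Norm. Supér. 42 (2009).

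[SS] A. Soffer, G. Stewart, *Scattering and localized states for defocusing nonlinear Schrödinger equations with potential*, arXiv:2402.11366.

[SW] J. Shen, Y. Wu, *Scattering for defocusing mass sub-critical NLS*, arXiv:2310.14688.

[TY] Y. Tsutsumi, K. Yajima, *The asymptotic behavior of nonlinear Schrödinger equations*, Bull. Amer. Math. Soc. 11 (1984).
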